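\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}\xspace}
\newcommand{\cDom}{\ensuremath{\mathfrak{D}}\xspace}
\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}\xspace}
\newcommand{\ALCD}{\ensuremath{\mathcal{ALC}(\mathfrak{D})}\xspace}
\newcommand{\Old}{\ensuremath{\mathcal{ALCOSCC}(\mathfrak{D})}\xspace}
\newcommand{\New}{\ensuremath{\mathcal{ALCOISCC}(\mathfrak{D})}\xspace}
\newcommand{\OIF}{\ensuremath{\mathcal{ALCOIF}(\mathfrak{D})}\xspace}
\newcommand{\JD}{\textsf{JD}\xspace}
\newcommand{\Imc}{\ensuremath{\mathcal{I}}\xspace}
\newcommand{\Omc}{\ensuremath{\mathcal{O}}\xspace}
\newcommand{\Mmc}{\ensuremath{\mathcal{M}}\xspace}
\newcommand{\ex}[1]{\mathsf{#1}}
\newcommand{\Rol}{\mathsf{Rol}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Step}{\mathsf{Step}}
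\newcommand{\Bij}{\mathsf{Bij}}
\DeclareMathOperator{\suc}{\mathsf{succ}}
\DeclareMathOperator{\ars}{\mathsf{ars}}

\begin{document}
\title{Concrete Domains and Expressive Cardinality Restrictions Beyond $\omega$-Admissibility\\ and with Inverse Roles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Cardinality Restrictions Beyond $\omega$-Admissibility}
\institute{}
\maketitle

\begin{abstract}
The description logic \Old combines nominals, arithmetic constraints on sets of role successors, and comparisons of values from a concrete domain~\cDom.
Its consistency problem is known to be \ExpTime-complete if \cDom is $\omega$-admissible and has a constraint satisfaction problem in \ExpTime. Its extension by inverse roles was left open.
We show that consistency in \Old is polynomially equivalent to consistency in plain \ALCD, for every concrete domain of bounded arity in which equality has a quantifier-free definition.
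This replaces $\omega$-admissibility by a necessary and sufficient condition. It yields \ExpTime-completeness also for the ordered integers, for strings with the prefix order, and for bit vectors with exclusive or.
The equivalence persists in the presence of inverse roles, as long as these do not connect nominals with other individuals.
Without this proviso, we obtain a dichotomy: for such domains with a finite signature, consistency is decidable if and only if \cDom is finite.
Equality tests on two features suffice for undecidability.
\end{abstract}

\section{Introduction}

Description logics (DLs)~\cite{BHLS17} describe classes of individuals by concepts, which are built from concept names and from roles that connect individuals.
An ontology relates such concepts through concept inclusions (CIs). For instance, $\ex{Paper}\sqsubseteq\exists\ex{reviewer}.\ex{Expert}$ demands an expert reviewer for every paper.
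Quantitative knowledge enters in two ways.
One can count role successors, as in the concept $\suc(|\ex{reviewer}\cap\ex{Expert}|>|\ex{reviewer}\cap\ex{Expert}^c|)$ of papers with a majority of expert reviewers.
One can also attach values to individuals by \emph{features} and compare them, as in the concept $\forall\,\ex{editor}\,\ex{level},\ex{reviewer}\,\ex{level}.{>}$ of papers whose editors are more senior than their reviewers.

Counting constraints of this kind are formulated in the logic QFBAPA~\cite{KuRi07}. Baader~\cite{Baad17} showed that adding them to the basic DL \ALC leaves consistency in \ExpTime.
The same bound holds for the guarded two-variable fragment with local Presburger constraints, in which predecessors can be counted as well~\cite{BeFi22,LuTa22}.
Over finite structures, that fragment was recently shown to remain decidable when global cardinality constraints are added~\cite{BLPT26}.
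None of these logics has features.

Feature values are taken from a \emph{concrete domain} \cDom~\cite{BaHa91}.
In the presence of CIs, the resulting DL \ALCD is decidable if \cDom is \emph{$\omega$-admissible}~\cite{LuMi07,BaRy22}. It is \ExpTime-complete if, moreover, the constraint satisfaction problem (CSP) of \cDom is in \ExpTime~\cite{BDK24}.
Some important domains are not $\omega$-admissible and needed separate treatment, notably the ordered integers~\cite{LOS20} and strings with the prefix order~\cite{DeQu23}.
Demri and Gu~\cite{DeGu26} use constraint automata to obtain \ExpTime bounds under more liberal conditions on \cDom. They cover nominals, functional roles, inverse roles in the absence of nominals, and $\mathcal{ALCO}$ over the integers, but not QFBAPA constraints.

Baader, Borgwardt, De Bortoli and Koopmann~\cite{BBDK25} joined the two lines of work in the DL \Old.
Their main theorem states that consistency in this DL is \ExpTime-complete if \cDom is $\omega$-admissible with a CSP in \ExpTime.
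They ask about the decidability and complexity of its extension \New by inverse roles.
In this paper, we determine exactly when the \ExpTime bound holds, relative to \ALCD, and we settle the decidability question.

Our main result is that consistency in \Old is polynomially equivalent to consistency in \ALCD (Theorem~\ref{thm:transfer}).
We only assume that arities are bounded and that equality is definable without quantifiers. No amalgamation, compactness or complexity assumption on \cDom is needed.
The result also holds for \emph{separated} \New ontologies, in which inverse roles do not connect nominals with other individuals. These include all ontologies without inverse roles and all ontologies without nominals.
We thus extend the theorem of~\cite{BBDK25} both to a larger logic and to further domains (Theorem~\ref{thm:exptime}).
Separation cannot be given up for any infinite domain: full \New is undecidable even if feature values are only tested for equality (Theorem~\ref{thm:undec}).
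For finite domains it is decidable, which completes the classification (Theorem~\ref{thm:dichotomy}).
Auxiliary proofs are given in the appendix.

\section{Preliminaries}

\paragraph{Concrete domains.}
A \emph{concrete domain} $\cDom=(D,P_1^D,P_2^D,\dots)$ is a non-empty relational structure with a non-empty countable signature.
Throughout, the arities of its predicates are positive and bounded by a constant.
We call \cDom \emph{jointly diagonal} (\JD) if some quantifier-free, equality-free formula $\phi_=(x,y)$ defines equality on~$D$. This is the case in particular if $=$ is one of the predicates.

The following notions are needed only for comparison with earlier work.
A \emph{constraint system} is a set of atoms $P(v_1,\dots,v_k)$ over variables, and the CSP of \cDom is the satisfiability problem for finite systems.
A \JD domain is a \emph{patchwork} if it has two further properties.
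First, for each arity $k$ that occurs, the $k$-ary predicates partition $D^k$.
Second, it has \emph{amalgamation}: two finite satisfiable systems have a satisfiable union if they contain the same atoms over their shared variables and these atoms fix a predicate for every tuple of shared variables of such an arity.
The domain is \emph{homomorphism $\omega$-compact} if a countable system is satisfiable as soon as its finite subsystems are.
It is \emph{\ExpTime-$\omega$-admissible}~\cite{BDK24,BBDK25} if it is a homomorphism $\omega$-compact patchwork with a finite signature and a CSP in \ExpTime.

\paragraph{QFBAPA constraints.}
\emph{Set terms} are formed from set variables, $\emptyset$ and the universe $\mathcal U$ by $\cap$, $\cup$ and complement~$^c$.
A \emph{constraint} has one of the forms $s\subseteq s'$, $s=s'$, $\ell=\ell'$, $\ell<\ell'$, or ``$n$ divides $\ell$'' with $n\ge1$.
Here $s,s'$ are set terms, and $\ell,\ell'$ are expressions $n_0+n_1|s_1|+\dots+n_j|s_j|$ with set terms $s_i$.
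All numbers are natural numbers written in binary. Constraints are evaluated over a finite universe.

\section{Syntax and Semantics of \texorpdfstring{\New}{ALCOISCC(D)}}

We use concept names, role names, individual names and feature names.
A \emph{role} is a role name $r$ or its inverse $r^-$, and we put $(r^-)^-:=r$.
A \emph{feature path} has the form $f$ or $Rf$ for a feature $f$ and a role $R$.
A \emph{feature role} has the form $P(\alpha_1,\dots,\alpha_k)$, where each $\alpha_i$ is $f$ or $\mathtt{next}\,f$ for some feature~$f$.
Concepts are formed by $\neg$ and $\sqcap$ from
\begin{itemize}
\item concept names and \emph{nominals} $\{a\}$;
\item \emph{CD-restrictions} $\exists p_1,\dots,p_k.P$ and $\forall p_1,\dots,p_k.P$ with feature paths $p_i$;
\item \emph{$\suc$-restrictions} $\suc(\mathfrak{con})$, where $\mathfrak{con}$ is a constraint whose set variables are roles, feature roles and concepts.
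\end{itemize}
An \emph{ontology} \Omc consists of a finite \emph{TBox} of CIs $C\sqsubseteq C'$ and a finite \emph{ABox} of assertions $C(a)$, $r(a,b)$ and $P(f_1(a_1),\dots,f_k(a_k))$.
It comes with a finite set $\Rol$ of roles that contains all roles occurring in \Omc, and contains $r$ whenever it contains~$r^-$.
A role $R$ is \emph{two-way} if both $R$ and $R^-$ belong to $\Rol$.

An interpretation \Imc treats names, inverses, nominals and Boolean operators as usual. It maps each feature to a partial function from $\Delta^\Imc$ to $D$.
The \emph{successors} of $d$ are the elements of $\ars^\Imc(d):=\bigcup_{R\in\Rol}R^\Imc(d)$.
As in~\cite{BBDK25}, interpretations must be \emph{finitely branching}, i.e.\ all these sets must be finite.
The \emph{values} of a path $f$ or $Rf$ at $d$ are the defined $f$-values of $d$ or of the elements of $R^\Imc(d)$, respectively.
A CD-restriction holds at $d$ if some tuple (for $\exists$) or every tuple (for $\forall$) of values of $p_1,\dots,p_k$ lies in $P^D$.
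A feature role contains $(d,e)$ if its arguments are defined and satisfy $P$, where $f$ is evaluated at $d$ and $\mathtt{next}\,f$ at~$e$.
Finally, $\suc(\mathfrak{con})$ holds at $d$ if $\mathfrak{con}$ is true over the universe $\ars^\Imc(d)$. Here a role or feature role denotes the successors to which it relates~$d$, and a concept denotes the successors that belong to it.
Models and consistency are defined in the usual way.

If $\Rol$ consists of role names, we obtain the DL \Old of~\cite{BBDK25}; over a patchwork with a finite signature, universal CD-restrictions are abbreviations.
We use $\top$, $\sqcup$ and $\equiv$ as usual, and write $\exists R.C$, $\forall R.C$ and $({\le}1\,R)$ for $\suc(|R\cap C|>0)$, $\suc(R\subseteq C)$ and $\suc(|R|<2)$.
The DL \ALCD has only concept names, Boolean operators, restrictions $\exists r.C$, and CD-restrictions without inverse roles.
The DL \OIF adds nominals, inverse roles and $({\le}1\,R)$.

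Usually, \ALCD is not restricted to finitely branching interpretations, but this does not affect consistency.
Indeed, at each individual we can keep only finitely many role edges, leading to witnesses for its true existential and its false universal restrictions. This preserves the extensions of all subconcepts of a given TBox.

\begin{definition}
Let $\{a_1\},\dots,\{a_j\}$ be the nominals occurring in an ontology~\Omc.
We call \Omc \emph{separated} if it contains $\{a_i\}\sqsubseteq\forall R.(\{a_1\}\sqcup\dots\sqcup\{a_j\})$ for every $i$ and every two-way role $R$.
\end{definition}
The condition is vacuous if there are no two-way roles or no nominals. It imposes nothing on individual names that are not used as nominals.

\begin{example}
Consider the CIs $\ex{Paper}\sqsubseteq\exists\ex{editor}.\{\mathtt{Eve}\}$ and
\[\ex{Researcher}\sqsubseteq\suc(|\ex{reviewer}^-|>|\ex{author}^-|).\]
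They become separated once we add $\{\mathtt{Eve}\}\sqsubseteq\forall R.\{\mathtt{Eve}\}$ for the roles $\ex{author}$ and $\ex{reviewer}$ and their inverses. This keeps the editor from writing or reviewing papers.
\end{example}

\section{Deciding Consistency}

Let \cDom be \JD and let \Omc be an ontology.
We consider only the features and individual names that occur in \Omc, and assume w.l.o.g.\ that there are $k\ge1$ individual names.
Let \Mmc be the set of subconcepts of \Omc.
The aim is to describe the neighbourhood of an individual by polynomially many bits and values, which a single element of an \ALCD model can then store and check.

\begin{definition}
A \emph{profile} consists of a \emph{type} $t\subseteq\Mmc$ and a partial map from features to $D$.
It is \emph{nominal} if $t$ contains a nominal, and \emph{anonymous} otherwise.
A \emph{label} is a subset of $\Rol$.
Labels $\lambda,\lambda'$ \emph{match} if, for all two-way roles $R$, we have $R\in\lambda$ iff $R^-\in\lambda'$.
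A label is \emph{one-way} if it contains no two-way role.
\end{definition}
Any two one-way labels match, and a label that matches $\emptyset$ is one-way.

A \emph{star} consists of a profile $\pi$, its \emph{centre}, and a finite list of \emph{rays} $(\lambda_i,\pi_i,n_i)$, each with a label, a profile and a multiplicity $n_i\ge1$.
It stands for an individual with profile $\pi$ that has, for each $i$, $n_i$ successors with profile $\pi_i$ that are reached by exactly the roles in~$\lambda_i$.
Rays with an empty label are ignored.
A star determines the values of each feature path.
It also determines the cardinality of each set term, if a concept is taken to contain the successors whose type contains it.
Hence each CD- or $\suc$-restriction in \Mmc is true or false on the star.

\begin{definition}
A star whose centre has type $t$ is \emph{correct} if
\begin{itemize}
\item $C\in t$ implies $C'\in t$ for each CI $C\sqsubseteq C'$ of \Omc;
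\item for $\neg C\in\Mmc$, we have $\neg C\in t$ iff $C\notin t$;
\item for $C\sqcap C'\in\Mmc$, we have $C\sqcap C'\in t$ iff $C,C'\in t$;
\item a CD- or $\suc$-restriction from \Mmc belongs to $t$ iff it is true on the star.
\end{itemize}
\end{definition}

A \emph{labelled graph} assigns a profile $\pi(d)$ to each vertex and a label $\lambda(d,e)$ to each ordered pair of vertices.
We require that $\lambda(d,e)$ matches $\lambda(e,d)$, and that each $d$ has finitely many \emph{successors}, i.e.\ vertices $e$ with $\lambda(d,e)\ne\emptyset$.
The \emph{star of $d$} has centre $\pi(d)$ and one ray $(\lambda(d,e),\pi(e),1)$ for each successor~$e$.
A vertex is nominal or anonymous according to its profile.

A \emph{naming} is a map $\iota$ from individual names to vertices with two properties.
For each $\{a\}\in\Mmc$, the vertex $\iota(a)$ is the only one whose type contains $\{a\}$.
Moreover, all assertions of \Omc hold when they are read off the types, labels and feature values of the vertices $\iota(a)$.
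A \emph{quasimodel} is a labelled graph with a naming in which all stars are correct.

\begin{lemma}\label{lem:quasi}
The ontology \Omc is consistent iff it has a quasimodel.
\end{lemma}
\begin{proof}
A model \Imc is a quasimodel if we let $\pi(d)$ list the concepts of \Mmc and the feature values that $d$ has, and put $\lambda(d,e):=\{R\in\Rol\mid(d,e)\in R^\Imc\}$.
Conversely, given a quasimodel, interpret concept names and features by the profiles, role names by the labels, and individual names by the naming.
Since labels match, $(d,e)\in R^\Imc$ iff $R\in\lambda(d,e)$ for all $R\in\Rol$, and so \Imc is finitely branching.
By induction on $C\in\Mmc$, we have $d\in C^\Imc$ iff $C$ is in the type of~$d$.
For concept names this holds by definition, for nominals by the choice of the naming, and in all other cases by correctness of the star of~$d$.
Hence \Imc is a model of \Omc.\qed
\end{proof}
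From now on, we view models as quasimodels.
The next lemma shrinks a star while leaving some designated neighbours untouched.
It rests on the Carath\'eodory-type argument of Eisenbrand and Shmonin~\cite{EiSh06}, which also underlies~\cite{KuRi07,Baad17,BBDK25}, and is proved in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
There are numbers $N$ and $B$, polynomial in the size of \Omc and computable in polynomial time, with the following property.
Let \Imc be a model of~\Omc, let $d\in\Delta^\Imc$, and let $E\subseteq\Delta^\Imc$ with $|E|\le k+1$.
Then there are at most $N$ elements $e_j\in\ars^\Imc(d)\setminus E$ and numbers $1\le n_j<2^B$ such that the star with centre $\pi(d)$, the rays $(\lambda(d,e),\pi(e),1)$ for $e\in E$, and the rays $(\lambda(d,e_j),\pi(e_j),n_j)$ is correct.
\end{lemma}

We pass to \ALCD through an intermediate formalism. It is a succinct variant of the tree constraint automata used in~\cite{DeQu23,DeGu26}, without an acceptance condition.

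\begin{definition}
A \emph{record} is a tuple of bits and elements of $D$ in a fixed format.
A \emph{condition} on a list of records is a Boolean circuit whose inputs are bits and atoms $P(z_1,\dots,z_j)$ over values. These bits and values come from the records or from a list of auxiliary bits and values.
The condition holds if some choice of the auxiliaries makes the circuit true.

A \emph{record system} consists of conditions $\Init(w_1,\dots,w_n)$ and $\Step(w_0,w_1,\dots,w_n)$.
A set $W$ of records is \emph{closed} if, for each $w_0\in W$, there are $w_1,\dots,w_n\in W$ such that $\Step(w_0,w_1,\dots,w_n)$ holds.
The system is \emph{solvable} if $\Init$ holds for some elements of a closed set.
\end{definition}

\begin{lemma}\label{lem:encode}
From a record system, one can compute in polynomial time an \ALCD TBox that is consistent iff the system is solvable.
\end{lemma}
\begin{proof}
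Each individual stores records $w_0,\dots,w_n$ and the auxiliaries of both conditions, with a concept name for each bit and a feature for each value.
For an arbitrary predicate $P$, the CI
\begin{equation}\label{eq:total}
\top\sqsubseteq\exists f,\dots,f.P\ \sqcup\ \neg\forall f,\dots,f.P
\end{equation}
makes the feature $f$ total, and we add it for all features.
We define a concept name for each gate of the two circuits, using $\exists f_1,\dots,f_j.P$ for the atoms.
Let $G_\Init$ and $G_\Step$ be the names of the output gates. For $1\le i\le n$, we add
\[
\top\sqsubseteq\exists r_0.\ex{Root}\sqcap\exists r_i.\top\sqcap\forall r_i.\neg\ex{Root},\qquad
\ex{Root}\sqsubseteq G_\Init,\qquad \neg\ex{Root}\sqsubseteq G_\Step .
\]

It remains to copy $w_i$ into the record $w_0$ of every $r_i$-successor, in the manner of the register propagation in~\cite{LOS20}.
For a bit $A$ of $w_i$ and the corresponding bit $A'$ of $w_0$, we use $A\sqsubseteq\forall r_i.A'$ and $\neg A\sqsubseteq\forall r_i.\neg A'$.
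For a value $f$ of $w_i$, the corresponding value $g$ of $w_0$, and each atom $P(z_1,\dots,z_j)$ of $\phi_=(x,y)$, we use
\[
\exists f,\dots,f.P\sqsubseteq\forall p_1,\dots,p_j.P,\qquad
\neg\exists f,\dots,f.P\sqsubseteq\neg\exists p_1,\dots,p_j.P,
\]
where $p_h=f$ if $z_h=x$ and $p_h=r_ig$ if $z_h=y$.
These CIs hold at $d$ if $g(e)=f(d)$ for all $r_i$-successors $e$ of $d$.
Conversely, they imply that each atom of $\phi_=$ has the same truth value at $(f(d),g(e))$ as at $(f(d),f(d))$, and hence that $g(e)=f(d)$.

In a model of the TBox, the records $w_0$ of the individuals outside $\ex{Root}$ therefore form a closed set, and an instance of $\ex{Root}$ shows that the system is solvable.
Conversely, let $W$ witness solvability.
We take one individual for each $w_0\in W$, storing a true instance $\Step(w_0,\dots,w_n)$ over $W$, and one instance of $\ex{Root}$, storing a true instance of $\Init$ over~$W$.
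Unused bits and values are arbitrary.
We let $r_i$ lead to the individual for $w_i$, and $r_0$ to the instance of $\ex{Root}$. This gives a model.\qed
\end{proof}

We now construct a record system $\mathcal S_\Omc$ for \Omc.
As is customary for nominals~\cite{SaVa01,BBDK25,DeGu26}, every record carries a description of the named part of the model.
A \emph{core} is a labelled graph on $\{1,\dots,\ell\}$, for some $\ell\le k$, together with a naming.
A record of $\mathcal S_\Omc$ is either \emph{blank} or encodes a tuple $(K,\pi',\lambda,\lambda',\pi)$ such that
\begin{itemize}
\item $K$ is a core, $\pi'$ is a profile, and $\pi$ is an anonymous profile;
\item $\lambda$ and $\lambda'$ are matching labels, $\lambda\neq\emptyset$, and $\lambda'=\emptyset$ if $\pi'$ is nominal.
\end{itemize}
The tuple describes a parent with profile $\pi'$ and a child with profile $\pi$, with label $\lambda$ downwards and $\lambda'$ upwards.
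We put $n:=kN$. Both conditions reject ill-formed arguments, and all multiplicities $n_j$ below are smaller than $2^B$.
\begin{description}
\item[$\Step(w_0,\dots,w_n)$] holds if $w_0$ is blank. For $w_0=(K,\pi',\lambda,\lambda',\pi)$, it requires that every non-blank $w_j$ with $j\ge1$ has the form $(K,\pi,\lambda_j,\lambda_j',\pi_j)$.
Moreover, there must be multiplicities $n_j$, and one-way labels $\mu_c$ for the nominal vertices $c$ of $K$, such that the star with centre $\pi$ and the rays
\[(\lambda',\pi',1),\qquad(\mu_c,\pi(c),1),\qquad(\lambda_j,\pi_j,n_j)\]
is correct.
\item[$\Init$] has its arguments divided into $k$ blocks of length $N$. It requires a core $K$ such that, for each vertex $c$ of $K$, the non-blank records in block $c$ have the form $(K,\pi(c),\lambda_j,\lambda'_j,\pi_j)$.
Moreover, the star of $c$ in $K$, extended by the rays $(\lambda_j,\pi_j,n_j)$, must be correct for some multiplicities $n_j$.
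\end{description}
All objects mentioned here can be encoded by polynomially many bits and values, where bits indicate which features are defined.
Since arities are bounded, there are polynomially many atoms over these values with predicates from \Omc or~$\phi_=$.
Given the bits and the truth values of these atoms, both requirements can be checked in polynomial time, with $\phi_=$ serving to compare values.
Thus circuits for $\Init$ and $\Step$ can be computed in polynomial time.

\begin{lemma}\label{lem:sound}
If $\mathcal S_\Omc$ is solvable, then \Omc is consistent.
\end{lemma}
\begin{proof}
Fix a closed set $W$ and a true instance of $\Init$ over $W$, with core~$K$.
We grow a forest from the vertices of $K$.
For each non-blank record $w_j$ in block~$c$, the vertex $c$ receives $n_j$ new children that carry $w_j$.
For each new vertex $d$, carrying a record $w_0$, we choose a true instance $\Step(w_0,\dots,w_n)$ over $W$. For each non-blank $w_j$ with $j\ge1$, we give $d$ exactly $n_j$ new children that carry $w_j$.

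Let $d$ be a new vertex that carries $(K,\pi',\lambda,\lambda',\pi)$, and let $e$ be its parent.
We put $\pi(d):=\pi$; note that $\pi(e)=\pi'$.
We put $\lambda(e,d):=\lambda$ and, if $e$ is anonymous, $\lambda(d,e):=\lambda'$.
For the nominal vertices $c$ of $K$, we put $\lambda(d,c):=\mu_c$, using the labels from the instance chosen for $d$.
The labels inside $K$ are kept, and all other labels are empty.

No label is defined twice, since new vertices are anonymous.
For a nominal vertex $c$ and a new vertex $d$, the label $\lambda(c,d)$ is empty or matches $\lambda'=\emptyset$. So both $\lambda(c,d)$ and $\lambda(d,c)$ are one-way, and they match.
All other pairs of labels match by construction.
Every vertex has finitely many successors. Up to grouping equal rays, its star is the one that was checked by $\Init$ or $\Step$.
The naming of $K$ is still a naming, again because new vertices are anonymous.
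Thus we have a quasimodel, and Lemma~\ref{lem:quasi} applies.\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If \Omc is separated and consistent, then $\mathcal S_\Omc$ is solvable.
\end{lemma}
\begin{proof}
Let \Imc be a model, and let $K$ be the core induced by the elements $a^\Imc$.
By separation, both labels between a nominal and an anonymous element are one-way.
For $d\in\Delta^\Imc$ and an anonymous successor $e$ of $d$, we can therefore form the record
\[w(d,e):=(K,\pi(d),\lambda(d,e),\lambda',\pi(e)),\]
where $\lambda':=\lambda(e,d)$ if $d$ is anonymous and $\lambda':=\emptyset$ otherwise.
Let $W$ consist of these records and the blank record.

To see that $W$ is closed, consider $w(d,e)$. Apply Lemma~\ref{lem:small} at $e$, with $E$ consisting of $d$ and all nominal elements.
The resulting successors $e_j$ are anonymous, so the records $w(e,e_j)$ belong to $W$.
We pad them with blank records and choose the one-way labels $\mu_c:=\lambda(e,c)$.
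The star in $\Step$ is then the correct star given by the lemma.
Here $d$ is represented exactly once: by the ray $(\lambda',\pi(d),1)$ if it is anonymous, and by the ray for $\mu_d$ otherwise.

For $\Init$, apply Lemma~\ref{lem:small} at each vertex $c$ of $K$, with $E$ the vertex set of $K$, and fill block $c$ with the records $w(c,e_j)$ and blank records.\qed
\end{proof}

Lemmas~\ref{lem:encode}--\ref{lem:complete} reduce separated ontologies to \ALCD.
Conversely, every \ALCD TBox is a separated ontology, and we have seen that finite branching does not affect its consistency.
This proves our main result.

\begin{theorem}\label{thm:transfer}
Let \cDom be \JD. Consistency of separated \New ontologies, of \Old TBoxes, and of \ALCD TBoxes are equivalent under polynomial-time many-one reductions.
\end{theorem}

\section{Reasoning Beyond \texorpdfstring{$\omega$}{omega}-Admissibility}

By Theorem~\ref{thm:transfer}, the \ExpTime bound holds for a \JD domain exactly if it holds for \ALCD.
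We list some instances. Below, $=_c$ is the unary predicate $\{c\}$, which allows us to assert concrete feature values by $(\exists f.{=_c})(a)$.

\begin{theorem}\label{thm:exptime}
Consistency of separated \New ontologies is \ExpTime-complete for each of the following concrete domains:
\begin{enumerate}
\item every \ExpTime-$\omega$-admissible domain;
\item $(\mathbb Z,<,=,(=_c)_{c\in\mathbb Z})$, with the constants $c$ written in unary;
\item $(\Sigma^*,\prec,=,(=_w)_{w\in\Sigma^*})$, for a finite alphabet $\Sigma$ and the strict prefix order $\prec$;
\item $(\mathbb N,=,\{(u,v,w)\mid u\oplus v=w\})$, where $\oplus$ is bitwise exclusive or.
\end{enumerate}
\end{theorem}
\begin{proof}
Hardness holds already for \ALC~\cite{Schi91}.
In Case~1, consistency in \ALCD is in \ExpTime~\cite{BDK24}.

In Cases~2 and~3, concept satisfiability w.r.t.\ TBoxes is in \ExpTime for the DL $\mathcal{ALCF^P}(\cDom)$~\cite{LOS20,DeQu23}.
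This DL extends \ALC by total features and by constraints on the values found along a role path.
As $=$ is a predicate, the CIs that copy values in Lemma~\ref{lem:encode} amount to $\top\sqsubseteq\forall f,r_ig.{=}$, which is a constraint along a path of length one.
All other CD-restrictions used there concern a single individual. So the TBox can be written in $\mathcal{ALCF^P}(\cDom)$.

In Case~4, we solve record systems directly.
The domain is a vector space of countable dimension over the two-element field, and its automorphisms are the linear bijections.
Two tuples lie in the same orbit iff they satisfy the same linear dependencies, which can be tested in polynomial time.
Let $m$ be the total number of values in the two conditions, including auxiliaries.
Every instance of a condition can be mapped by an automorphism to a \emph{small} one, with all values below $2^m$.
Start with all orbits of records. Repeatedly delete an orbit if no true small instance of $\Step$ has $w_0$ in this orbit and $w_1,\dots,w_n$ in surviving orbits.
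The union of the orbits that remain is closed and contains every closed set.
Hence the system is solvable iff a small instance of $\Init$ over this union is true.
There are exponentially many orbits and small instances, so this takes exponential time.\qed
\end{proof}

The domain in Case~2 is not homomorphism $\omega$-compact.
The one in Case~4 lacks amalgamation, even if the complements of its predicates are added: the tuples $(1,2,4,7)$ and $(1,2,4,8)$ satisfy the same atoms, but only the first one satisfies $u_1\oplus u_2=u_3\oplus u_4$.
So neither property is necessary.
On the other hand, compactness cannot simply be deleted from the theorem of~\cite{BBDK25}.

\begin{proposition}
There is a patchwork \cDom with a finite signature and a polynomial-time CSP for which consistency in \ALCD is undecidable.
\end{proposition}
\begin{proof}
Form a linearly ordered graph by placing all finite ordered graphs one after the other, followed by a copy of $\mathbb N$ with the edges $\{i,i+1\}$.
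The predicates are $=$, ${<_1}$ (smaller and adjacent), ${<_0}$ (smaller and not adjacent), and the converses ${>_1}$ and ${>_0}$.
A finite system is satisfiable iff it is satisfiable in some finite ordered graph.
This can be tested by merging equal variables and checking for cycles and for conflicting adjacency requirements.
Since finite ordered graphs can be amalgamated, \cDom is a patchwork.

Fix a role $r$ and a feature $g$, and consider the CIs $\exists f,f.{=}\sqsubseteq\exists f,rg.{<_1}$ for all features $f$, including $g$.
They make every feature value the start of an infinite $<_1$-chain. Thus all values lie in the copy of $\mathbb N$, where $<_1$ is the successor relation.
We can now simulate a two-counter machine along another role $s$, as in~\cite{BaRy22}.
Concept names hold the state, and total features $z,x_1,x_2$ hold the counters $x_i-z$.
The restriction $\forall z,sz.{=}$ keeps $z$ fixed, updates have the form $\forall x_i,sx_i.P$ with $P\in\{<_1,=,>_1\}$, and zero tests have the form $\exists z,x_i.{=}$.
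We require an initial configuration and an $s$-successor for each configuration, and forbid the halting state.
The resulting TBox is consistent iff the machine runs forever.\qed
\end{proof}

\section{Unrestricted Inverse Roles}

Without separation, the CI $\top\sqsubseteq\exists\ex{spy}^-.\{o\}$ turns $o$ into a spy point~\cite{BlSe95,Tobi00}, and finite branching then makes the whole model finite.
We exploit this to encode Hilbert's tenth problem in cardinalities, following the pattern of~\cite{BaBeRu20,BBDK25}.
The reduction in~\cite{BBDK25} obtains multiplication by counting all individuals of the model that share a feature value with a given one.
Here, we can only compare values of nearby individuals, and we need a different source of non-linearity.
Finiteness and inverse functionality force certain paths to end, an effect also used in~\cite{Rudo16}.
We combine this with disequalities to force a graph on feature values to be a simple path.

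Let \cDom be infinite and \JD.
We use one nominal $\{o\}$ and two features $f,g$, which are made total by~\eqref{eq:total}.
For feature paths $p,q$, let $[p=q]$ be the concept obtained from $\phi_=(x,y)$ by turning its atoms into existential CD-restrictions, with $p$ in place of $x$ and $q$ in place of $y$.
It expresses equality wherever both paths have exactly one value.
Let $\Bij(r,C,C')$ stand for
\begin{equation}\label{eq:bij}
C\equiv\exists r.\top,\qquad C'\equiv\exists r^-.\top,\qquad\top\sqsubseteq({\le}1\,r),\qquad\top\sqsubseteq({\le}1\,r^-),
\end{equation}
which says that $r$ is a bijection from $C$ onto $C'$.
We write $|C|=|C'|$ for $\Bij(r,C,C')$ with a fresh role $r$, and $|C|=1$ for $|C|=|\{o\}|$.

The \OIF TBox $\mathcal G$ below speaks about \emph{tokens} $T$ and \emph{links} $L$.
A link $l$ is viewed as an arc from $f(l)$ to $g(l)$ in a multigraph on $D$.
Each link sends out a token, which remembers in $f$ the start of that link and stores its current position in~$g$.
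\begin{gather}
Z\sqsubseteq L,\quad L'\sqsubseteq L,\quad L\sqsubseteq T,\quad E\sqsubseteq T,\quad |Z|=1,\quad\top\sqsubseteq({\le}1\,\ex{via})\label{g1}\\
\Bij(\ex{nxt},L\sqcap\neg Z,L'),\qquad L\sqcap\neg Z\sqsubseteq[g=\ex{nxt}\,f]\label{g2}\\
\Bij(\ex{mv},T\sqcap\neg E,T\sqcap\neg L),\qquad T\sqsubseteq\neg[f=g]\label{g3}\\
T\sqcap\neg E\sqsubseteq\exists\ex{via}.L\sqcap[f=\ex{mv}\,f]\sqcap[g=\ex{via}\,f]\sqcap[\ex{via}\,g=\ex{mv}\,g]\label{g4}\\
E\sqsubseteq\exists\ex{via}.Z\sqcap[g=\ex{via}\,g]\label{g5}
\end{gather}
Let $\tau(n):=n(n+1)/2$. In the next two proofs, we identify names with their extensions.

\begin{lemma}\label{lem:gadget}
Every finite model of $\mathcal G$ satisfies $|T|=\tau(|L|)$.
Conversely, let $n\ge1$, let $\Delta$ be a finite set with $o\in\Delta$, and let $S\subseteq\Delta$ have size $\tau(n)$.
Then $\mathcal G$ has a model on $\Delta$ with $T=S$ and $|L|=n$, in which the feature values outside $S$ can be chosen arbitrarily.
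\end{lemma}
\begin{proof}
Consider a finite model, and let $z$ be the $g$-value of the only element of~$Z$.
The multigraph of links has two properties.
\begin{itemize}
\item[(a)] The in-degree of a value $c\ne z$ is at most its out-degree. The in-degree of $z$ exceeds its out-degree by at most one.
\item[(b)] For each link $l$, there is a walk from $g(l)$ to $z$, possibly of length zero, that does not visit $f(l)$.
\end{itemize}
Property~(a) holds because, by~\eqref{g2}, $\ex{nxt}$ maps the links outside $Z$ that end in $c$ injectively to links that start in $c$.
For~(b), follow $\ex{mv}$ from the token $l$.
By~\eqref{g3}, $\ex{mv}$ is injective and $l$ is not in its range, so no token is repeated. By finiteness, we reach an element of $E$.
By~\eqref{g4} and~\eqref{g5}, the $g$-values of the tokens we meet form a walk to $z$, and their $f$-values all equal $f(l)$.
By~\eqref{g3}, the walk avoids $f(l)$.

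We show that the links form a simple path ending in $z$.
To this end, we construct distinct values $c_0=z,c_1,c_2,\dots$ and links $l_j$ from $c_j$ to $c_{j-1}$.
With $C_i:=\{c_0,\dots,c_i\}$ and $C_{-1}:=\emptyset$, we maintain the following invariant:
\begin{quote}
$l_1,\dots,l_i$ are the only links that start in $C_i$, and the only links that end in~$C_{i-1}$.
\end{quote}
For $i=0$ this follows from~(b), since a walk to $z$ visits $z$.
Assume that it holds for~$i$. The out-degree of $c_i$ is $0$ if $i=0$ and $1$ otherwise. So by~(a), at most one link ends in $c_i$.

If there is no such link, then no link enters $C_i$ from outside.
By~(b), every link is the first arc of a walk to $z$, and thus starts in $C_i$.
Hence $L=\{l_1,\dots,l_i\}$, and we stop.

Otherwise, call this link $l_{i+1}$ and its start $c_{i+1}$.
It differs from $l_1,\dots,l_i$, which end in $C_{i-1}$. Hence $c_{i+1}\notin C_i$, and $l_{i+1}$ is the only link that enters $C_i$ from outside.
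Any other link starting in $c_{i+1}$ would end outside $C_i$.
The walk that~(b) provides for it would have to use $l_{i+1}$, and so visit $c_{i+1}$, which is impossible.
Thus the invariant holds for $i+1$.

The construction stops at $i=n:=|L|$.
By~\eqref{g4} and~\eqref{g5}, tokens in $E$ have $g$-value $c_0$. Every other token has a $g$-value $c_j$ with $j\ge1$, and $\ex{mv}$ takes it to a token with $g$-value $c_{j-1}$.
So $\ex{mv}$ has no cycles, and by~\eqref{g3} it partitions $T$ into paths that start at the links.
The path starting at $l_j$ has the $g$-values $c_{j-1},\dots,c_0$.
Therefore $|T|=1+\dots+n$.

For the converse, choose distinct $c_0,\dots,c_n\in D$ and identify $S$ with the pairs $(j,i)$ such that $n\ge j>i\ge0$.
Put $f(j,i):=c_j$ and $g(j,i):=c_i$.
Let $L$ consist of the pairs $(j,j-1)$, let $E$ consist of the pairs $(j,0)$, and let $Z:=\{(1,0)\}$.
For $i\ge1$, put
\[\ex{nxt}(i+1,i):=(i,i-1),\qquad\ex{mv}(j,i):=(j,i-1),\qquad\ex{via}(j,i):=(i,i-1).\]
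Finally, put $\ex{via}(j,0):=(1,0)$, let $L'$ be the range of $\ex{nxt}$, and let the role for $|Z|=1$ connect $(1,0)$ with $o$.
This satisfies \eqref{g1}--\eqref{g5}, and no value outside $S$ is compared.\qed
\end{proof}

\begin{theorem}\label{thm:undec}
Let \cDom be infinite and \JD.
Consistency of \New TBoxes is undecidable, even if they have only two features and one nominal and use inverse roles only in restrictions $\exists r^-.C$.
It is also undecidable whether an \OIF TBox has a finite model.
\end{theorem}
\begin{proof}
It is undecidable whether a finite system of equations of the forms $u=1$, $u+v=w$ and $uv=w$ has a solution in the positive integers~\cite{Mati93}.
Since $uv=w$ is equivalent to $\tau(u+v)=\tau(u)+\tau(v)+w$, we can replace products by equations $w=\tau(u)$.
Given such a system, we take a concept name $A_u$ with $\{o\}\sqsubseteq A_u$ for each variable $u$, and translate
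\begin{itemize}
\item $u=1$ into $|A_u|=1$;
\item $u+v=w$ into $|A_u|=|A_w\sqcap F|$ and $|A_v|=|A_w\sqcap\neg F|$, with a fresh name $F$;
\item $w=\tau(u)$ into a copy of $\mathcal G$ with fresh concept and role names, together with $|A_u|=|L|$ and $|A_w|=|T|$.
\end{itemize}
By Lemma~\ref{lem:gadget}, the cardinalities of the sets $A_u$ in a finite model solve the system.
Conversely, given a solution, take a sufficiently large finite domain.
Choose sets $A_u\ni o$ of the prescribed sizes and pairwise disjoint token sets for the copies of~$\mathcal G$.
Lemma~\ref{lem:gadget} and suitable choices of the sets $F$ and of the bijections then yield a finite model.
This proves the second claim.

For the first claim, add $\top\sqsubseteq\exists\ex{spy}^-.\{o\}$.
Every model is now finite, and every finite model of the previous TBox can be expanded to satisfy this CI.
Finally, replace the last CI of~\eqref{eq:bij} everywhere by
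\[\{o\}\sqsubseteq\suc(|\ex{spy}\cap C|=|\ex{spy}\cap C'|).\]
This does not change the models, since a surjection between finite sets is injective iff the sets have the same size.\qed
\end{proof}

The proof uses finite branching only for the role name $\ex{spy}$, and the models it constructs are finite.
So the theorem does not depend on our decision to require finite branching for inverse roles as well.

For finite domains, we show in Appendix~\ref{app:finite} that a possibly infinite model can be described by a finite structure, whose existence is decidable by the theorem of~\cite{BLPT26}.
Together with Theorem~\ref{thm:undec}, this gives the following classification.

\begin{theorem}\label{thm:dichotomy}
Let \cDom be \JD with a finite signature. Consistency of \New ontologies is decidable iff $D$ is finite.
\end{theorem}

In particular, \New is undecidable for the ordered rationals, for Allen's interval algebra, for RCC8, and already for $(\mathbb N,=,\neq)$.

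\section{Conclusion}

Over any \JD concrete domain of bounded arity, expressive cardinality restrictions can be added to \ALCD at only polynomial cost, together with nominals and inverse roles that are kept apart.
If nominals and inverse roles interact freely, decidability is lost for all infinite such domains and kept for the finite ones.
We have not determined the exact complexity in the finite case, nor whether a single feature with equality tests already causes undecidability.
Our undecidability proof also depends on finite branching, and thus says nothing about \OIF over arbitrary interpretations.

\appendix
\section{Deciding Consistency --- Proof of Lemma~\ref{lem:small}}\label{app:small}

For each existential CD-restriction in \Mmc that is true at $d$, and each universal one that is false at $d$, choose successors that supply a witnessing tuple of values.
Let $X$ be the set of these successors. Its size is at most the sum $p$ of the arities of the CD-restrictions in \Mmc.
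If we delete successors outside $X$ from the star of $d$ and change multiplicities, the value sets of feature paths can only shrink, and the witnesses remain.
So all CD-restrictions keep their truth values.

Rewrite $s\subseteq s'$ as $|s\cap s'^c|=0$ and $s=s'$ as $|s\cap s'^c|+|s^c\cap s'|=0$.
Let $s_1,\dots,s_h$, with $h\ge1$, include all set terms whose cardinalities now occur in the $\suc$-restrictions of \Mmc.
For a successor $e$, let $\chi(e)\in\{0,1\}^h$ indicate to which of these terms $e$ belongs at $d$.
This vector depends only on $\pi(d)$, $\lambda(d,e)$ and $\pi(e)$.

Give weight~$1$ to each element of $\ars^\Imc(d)\setminus(E\cup X)$.
Suppose that at least $m:=4h^2$ elements have positive weight, and pick $m$ of them.
Since $2^m=(2^{4h})^h>(m+1)^h$, two different subsets $S,S'$ of the picked elements have the same sum of vectors $\chi(e)$.
We may assume that they are disjoint and that $S\ne\emptyset$.
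Subtract the least weight occurring in $S$ from all weights in $S$, and add it to all weights in $S'$.
This preserves the weighted sum of the vectors $\chi(e)$ and reduces the number of positive weights.
Repeating this step leaves fewer than $m$ elements of positive weight.
We take these elements, with their weights as multiplicities, and the elements of $X\setminus E$, with multiplicity~$1$, as the $e_j$.
Together with the rays for $E$, they form a star on which all $s_i$ have their original cardinalities.
This star is correct, and we can put $N:=p+4h^2$.

It remains to bound the multiplicities, which we now regard as unknowns.
We require that they are positive and that each $\suc$-restriction keeps its truth value.
For each false equation, we fix the direction of the strict inequality that currently holds. For each divisibility constraint, we fix the current remainder.
With slack and quotient variables, this gives a system of linear equations that is solvable over $\mathbb N$.
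Since $|E|\le k+1$, its size is bounded by a polynomial in the size of \Omc, independently of \Imc, $d$ and~$E$.
A solvable system of linear equations over $\mathbb N$ has a solution whose binary length is bounded by a fixed polynomial in the size of the system~\cite{Papa81}.
This provides~$B$.\qed

\section{Unrestricted Inverse Roles --- Finite Domains}\label{app:finite}

Let $D$ and its signature be finite, and let \Omc be any \New ontology. Then there are only finitely many profiles.
As in the study of two-variable logics with counting~\cite{Prat05}, we distinguish configurations that occur finitely often in a model from those that occur infinitely often.

\begin{definition}
A \emph{blueprint} is a finite labelled graph with a naming, whose vertices are partitioned into sets $V_0$, $V_1$, a set $V_T$ of \emph{templates}, and a set $V_S$ of \emph{stubs}, such that:
\begin{enumerate}
\item the naming maps into $V_0$, and all vertices outside $V_S$ have correct stars;
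\item the successors of vertices in $V_0$ lie in $V_0\cup V_1$, those of vertices in $V_1$ lie in $V_0\cup V_1\cup V_S$, and those of templates lie in $V_0\cup V_S$;
\item for each $d\notin V_S$ and each stub successor $e$ of $d$, there is a template $e'$ with $\pi(e')=\pi(e)$ such that, if $\lambda(e,d)\neq\emptyset$, then $e'$ has a stub successor $d'$ with $\pi(d')=\pi(d)$ and $\lambda(e',d')=\lambda(e,d)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:blueprint}
The ontology \Omc is consistent iff it has a blueprint.
\end{lemma}
\begin{proof}
Given a blueprint, we build a quasimodel.
Each of its vertices is a copy of a non-stub vertex and has a set of \emph{open} stubs.
We start with the graph induced by $V_0\cup V_1$, where each vertex is its own copy and all its stub successors are open.
For each copy $\hat d$ of a vertex $d$ and each open stub $e$ of $\hat d$, choose $e'$, and if needed $d'$, by Condition~3.
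Add a new copy $\hat e$ of $e'$ with
\[\lambda(\hat d,\hat e):=\lambda(d,e),\qquad\lambda(\hat e,\hat d):=\lambda(e,d),\qquad\lambda(\hat e,c):=\lambda(e',c)\ \text{ for }c\in V_0.\]
The open stubs of $\hat e$ are the stub successors of $e'$, except for $d'$ if it was chosen.
We continue in this way indefinitely, and leave all other labels empty.

By Condition~2, we have $\hat d\notin V_0$, so no label is defined twice.
By the same condition, $\lambda(c,e')=\emptyset$ for $c\in V_0$, so $\lambda(e',c)$ is one-way. Hence all labels match.
Each copy has the same star as its original: its children replace the open stubs, and its parent replaces $d'$.
Templates are anonymous, so the naming remains a naming. By Lemma~\ref{lem:quasi}, \Omc is consistent.

Conversely, let \Imc be a model.
Call a pair $(d,e)$ \emph{two-way} if $\lambda(d,e)$ contains a two-way role, and call $(\pi(d),\lambda(d,e),\lambda(e,d),\pi(e))$ its \emph{kind}.
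The components of a two-way pair are successors of each other, so each element occurs in finitely many such pairs.
Let $V_0$ consist of the elements $a^\Imc$, the elements whose profile occurs finitely often, and the components of two-way pairs whose kind occurs finitely often.
Let $V_1$ consist of the successors of elements of $V_0$ that lie outside $V_0$.
Both sets are finite.

For each profile that occurs infinitely often, select an element outside $V_0\cup V_1$ with this profile.
For each kind that occurs infinitely often, choose a pair of this kind with both components outside $V_0\cup V_1$, and select its second component.
Let $V_T$ be the set of selected elements.
We keep the labels inside $V_0\cup V_1$ and those from $V_T$ to $V_0$. The latter are one-way, since no element of $V_T$ is a successor of an element of $V_0$.

Now consider each pair of an element $d$ and a successor $e$ such that either $d\in V_1$ and $e\notin V_0\cup V_1$, or $d\in V_T$ and $e\notin V_0$.
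For this pair, add a new stub $s$ with $\pi(s):=\pi(e)$ and $\lambda(d,s):=\lambda(d,e)$.
Put $\lambda(s,d):=\lambda(e,d)$ if the pair is two-way. All remaining labels are empty.

The labels match, the stubs are anonymous, and the stars of non-stub vertices are unchanged. So Conditions~1 and~2 hold.
For Condition~3, let the stub $s$ come from $(d,e)$. Then $d,e\notin V_0$.
Hence $\pi(e)$ occurs infinitely often and is the profile of a template.
If $\lambda(s,d)\neq\emptyset$, then $(d,e)$ is two-way and its kind occurs infinitely often.
Let $(d^*,e^*)$ be the pair chosen for this kind. The template $e^*$ and the stub added for $(e^*,d^*)$ are as required.\qed
\end{proof}

Benedikt, Lu, Perry and Tan~\cite{BLPT26} prove that satisfiability over finite structures without self-loops is decidable for the guarded two-variable fragment extended by two kinds of linear inequalities.
\emph{Local} inequalities speak about the numbers of neighbours of an element that satisfy given formulas. \emph{Global} inequalities speak about the cardinalities of definable sets.

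The existence of a blueprint can be expressed in this logic.
We use unary predicates for the profiles, the four parts, the individual names, and the possible labels $\lambda(d,d)$.
For each non-empty label, a binary predicate collects the pairs of distinct vertices with this label.
Global inequalities state that each individual name denotes exactly one vertex.
The uniqueness and matching of labels, the uniqueness of profiles and parts, the remaining requirements on the naming, and Conditions~2 and~3 are Boolean combinations of guarded two-variable sentences. Here we use that there are finitely many profiles and labels.

For fixed $\pi(d)$ and $\lambda(d,d)$, correctness of the star of $d$ is a Boolean combination of linear inequalities and congruences in the numbers of other successors with a given label and profile.
The inequalities are local.
For a congruence modulo $n$, we use fresh binary predicates to partition each counted set of successors into $n$ parts of equal size and a remainder of size less than $n$. The congruence then depends only on the sizes of the remainders.

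Thus the existence of a blueprint is decidable, and by Lemma~\ref{lem:blueprint} so is consistency. This completes the proof of Theorem~\ref{thm:dichotomy}.\qed

\end{document}
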